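\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}

\title{Identifiability of Selection under Unknown Demography\\ in Wright--Fisher Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Natural selection is commonly inferred by comparing the allele frequency spectra of selected and neutral sites, with the neutral sites correcting for an unknown history of population size. We study when this correction is possible in the Poisson random field model built on the Wright--Fisher diffusion. If the population size is changing at the time of sampling, the two spectra determine the whole distribution of fitness effects, among histories that are smooth near the present. If the size has recently been constant, then for an open dense set of distributions they do not: every nearby distribution produces exactly the same spectra, at all sample sizes, after a small change of the history. The ambiguity can also be large. Any two non-neutral distributions with different means are indistinguishable under suitable histories, and positive selection of any strength can produce exactly the neutral spectrum. In contrast, a time series of spectra over an arbitrarily short window identifies the distribution under every history.
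\end{abstract}

\section{Introduction}

Allele frequencies respond both to natural selection and to changes in population size, and separating the two is a basic problem of statistical population genetics. The Wright--Fisher diffusion is the usual setting for it. Sant, Jenkins, Koskela and Span\`o \cite{SJKS} showed that the selection parameter of this diffusion is estimated consistently and efficiently from a continuously observed path, when the population size is constant and known. They offered this as a benchmark for less informative data, and contrasted time series with the traditional practice of sampling at a single time. Likelihood methods for time series have been developed in \cite{SES,SJKS2}, among others.

Most estimates of selection still come from a single time point, and the history of population size is not known. The standard remedy uses many independent sites \cite{SH}. A history is fitted to the frequency spectrum of neutral sites, and the distribution of fitness effects (DFE) is fitted to the spectrum of selected sites \cite{Will,KEW,Boyko,KHL}. Confounding between the two is a recognised concern \cite{JCJ}. The procedure presupposes that the pair of spectra determines the DFE.

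The existing theory concerns the history alone. Myers, Fefferman and Patterson \cite{MFP} proved that the neutral spectrum does not determine it. Bhaskar and Song \cite{BS} recovered identifiability within piecewise-defined families, and Terhorst and Song \cite{TS} proved a logarithmic lower bound on the rate of estimation. These results rest on the fact that the neutral spectrum is a linear transform of the history. The selected spectrum depends on the history nonlinearly. It can be computed \cite{ESS,ZSSS}, but we know of no theorem stating whether the DFE is identifiable when the history is unknown.

In this article we answer that question. Our main result, Theorem \ref{main}, is a dichotomy governed by the behaviour of the population size at the moment of sampling. If the size is changing, the DFE is identified, whatever happened earlier. If it has been constant for some time, however short, the DFE is generically not even locally identified. Thus models ending in exponential growth fall on one side, while the equilibrium, two-epoch and bottleneck models fall on the other. Theorem \ref{global} shows that neither the sign nor the order of magnitude of a selection coefficient is determined in general. Theorem \ref{series} shows that a time series removes the ambiguity entirely.

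The negative results are proved by treating the population size as a control. We use the moment method \cite{FR}, with kernels related to the example of \cite{MFP} and to the transmutation method \cite{Miller}, and time weights like those of \cite{LTT}. Bilinear control of a single parabolic equation is studied in \cite{ACU}, and control of an average over a parameter in \cite{Zua}. Here one scalar control must steer the average of a continuum of equations exactly, while leaving the neutral equation unaffected.

Section \ref{model} introduces the model and rewrites it as a tridiagonal system. Section \ref{results} states and proves the identifiability theorems, and Section \ref{disc} discusses their scope. Two technical propositions are proved in Appendices \ref{appA} and \ref{appB}.

\section{Frequency spectra under selection and variable size}\label{model}

A \emph{history} is a measurable function $N$ on $[0,\infty)$ that is bounded above and bounded away from $0$. The value $N(\tau)$ is the population size $\tau$ units of coalescent time ago, that is, $\int_0^\tau N$ units of real time ago. The frequency of a mutation with selection coefficient $s$ solves
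\[
dX_t=sN(-t)X_t(1-X_t)\,dt+\sqrt{X_t(1-X_t)}\,dW_t,\qquad t\le 0,
\]
so our $s$ is half that of \cite{SJKS}. Mutations arise at independent sites, at a known rate which we normalise. Their frequencies form a Poisson process on $(0,1)$ \cite{SH,ESS}. Its intensity $f^s_\tau$ has heterozygosity $\langle f_\tau^s,x(1-x)\rangle$ bounded in $\tau$, and satisfies
\begin{equation}\label{weak}
-\partial_\tau\langle f^s_\tau,\varphi\rangle=\big\langle f^s_\tau,\tfrac12x(1-x)\varphi''+sN(\tau)x(1-x)\varphi'\big\rangle+N(\tau)\varphi'(0)
\end{equation}
for polynomials $\varphi$ vanishing at $0$ and $1$. This is the forward equation of \cite{ESS} in weak form.

A \emph{DFE} is a compactly supported probability measure $G$ on $\mathbb R$, and $\bar s(G)$ denotes its mean. Take a present-day sample of $n$ genomes, and put $B_{n,i}(x)=\binom ni x^i(1-x)^{n-i}$ for $1\le i<n$. The numbers of neutral and of selected sites with $i$ mutant copies are independent Poisson variables with means
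\begin{equation}\label{means}
L\langle f^0_0,B_{n,i}\rangle\qquad\text{and}\qquad L\int\langle f^s_0,B_{n,i}\rangle\,G(ds),
\end{equation}
where $L$ is the known sequence length.

\begin{defn}
Two pairs $(N,G)$ and $(\tilde N,\tilde G)$ are \emph{indistinguishable} if they give the same means \eqref{means} for all $n$ and $i$.
\end{defn}

The data then have the same law under both pairs, for every sample size and sequence length.

\subsection{A tridiagonal system}

Let $P_j$ be the Legendre polynomials, and set
\[
\lambda_j=\frac{j(j+1)}2,\qquad q_j(x)=\int_0^xP_j(1-2t)\,dt,\qquad y^s_j[N](\tau)=\lambda_j\langle f^s_\tau,q_j\rangle\quad(j\ge1).
\]
The polynomials $q_1,\dots,q_{n-1}$ span the same space as $B_{n,1},\dots,B_{n,n-1}$. Indistinguishability therefore means equality of the two sequences
\[
y^0[N](0)\qquad\text{and}\qquad Y^G[N]:=\int y^s[N](0)\,G(ds).
\]
Sequences are indexed by $j\ge1$, with the convention $v_0=0$. We write $\one=(1,1,\dots)$, denote the unit vectors by $e_j$, and put
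\[
(\Lambda v)_j=\lambda_jv_j,\qquad(\Delta v)_j=\frac{v_{j+1}-v_{j-1}}{2j+1}.
\]
Note that $\Delta\one=e_1/3$. With $z=1-2x$ we have $4\lambda_jq_j=(1-z^2)P_j'(z)$, and the Legendre recurrences give
\[
\tfrac12x(1-x)q_j''=-\lambda_jq_j,\qquad x(1-x)q_j'=\frac{\lambda_{j+1}q_{j+1}-\lambda_{j-1}q_{j-1}}{2j+1},\qquad q_j'(0)=1.
\]
By \eqref{weak}, $w=y^s[N]$ solves
\begin{equation}\label{sys}
-\lambda_j^{-1}\partial_\tau w_j=-w_j+\alpha(\tau)(\Delta w)_j+g_j(\tau),\qquad\tau\ge0,
\end{equation}
with $\alpha=sN$ and $g=N\one$. It is \emph{tempered}, meaning that $\sup_\tau|w_j(\tau)|$ grows at most polynomially in $j$, because $|q_j|\le\min(x,1-x)$.

A \emph{weight} is a bounded function $\varpi_j(\tau)>0$ such that $\inf_\tau\varpi_j(\tau)>0$ for each $j$, the ratios $\varpi_{j\pm1}/\varpi_j$ are bounded, and $\varpi_j(\tau+t)\le e^{3\lambda_jt/4}\varpi_j(\tau)$ for $t\ge0$. Examples are $j^{-p}$ for $p\ge0$, and sums of weights are weights.

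\begin{prop}\label{apriori}
For bounded $\alpha$ and $g$, equation \eqref{sys} has a unique tempered solution $R_\alpha g$. If $\varpi$ is a weight and $|g|\le\varpi$, then $|R_\alpha g|\le C\varpi$, where $C$ depends only on $\varpi$ and an upper bound for $|\alpha|$.
\end{prop}

The proof is in Appendix \ref{appA}. Uniqueness gives
\begin{equation}\label{res}
R_\alpha-R_\beta=R_\alpha(\alpha-\beta)\Delta R_\beta .
\end{equation}
Hence, in each weighted supremum norm, $R_\alpha$ is locally Lipschitz in $\alpha$, and $R_{sN}$ is real-analytic in $s$. We also have
\begin{equation}\label{neutral}
y^0_j[N](\tau)=\lambda_j\int_0^\infty e^{-\lambda_jt}N(\tau+t)\,dt,\qquad y^s[\varepsilon N]=\varepsilon\,y^{\varepsilon s}[N].
\end{equation}
All constants below are uniform over bounded ranges of $s$.

Fix $b\in[12,13]$ and $a=b^2/3$. Define
\[
\omega_j(\tau)=\sup_{t\ge0}\exp\Big(-\frac a{\tau+t}-\frac34\lambda_jt\Big),
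\]
and define $\Omega$ in the same way with $2a$ in place of $a$. Both are weights. Indeed, they increase in $\tau$, we have $\omega_j(0)=e^{-\sqrt{3a\lambda_j}}$ and $\Omega_j(0)=e^{-\sqrt{6a\lambda_j}}$, and each supremum is attained at some $t\le C/j$. Directly from the definition,
\begin{equation}\label{wts}
e^{-a/\tau}\le\omega_j(\tau),\qquad e^{-a/\tau}\omega_j(\tau)\le\Omega_j(\tau),\qquad\Omega_j(0)\le e^{-bj}.
\end{equation}
We shall often use that a bounded $g$ is $O(\Omega)$ if $g_j(\tau)=0$ whenever $j$ is large and $\tau$ is small. We work in the spaces $\cH$, $\cX_p$ ($p=1,2$) and $\cY$ with norms
\[
\|v\|_{\cH}^2=\sum_j\frac{2j+1}{\lambda_j}v_j^2,\qquad\|v\|_{\cX_p}^2=\sum_j\big(j^{-p}e^{bj}v_j\big)^2,\qquad\|v\|_{\cY}=\sup_je^{bj}|v_j|.
\]
The embedding $\cY\subset\cX_p$ is compact.

For $T>0$ let $\Phi_\alpha^Tv=w(0)$, where $w$ solves \eqref{sys} on $[0,T]$ with $g=0$ and $w(T)=v$. Then $w=w^0+R_\alpha(\alpha\Delta w^0)$, where $w^0(\tau)=e^{-(T-\tau)\Lambda}v\,1_{\{\tau<T\}}$. Taking $t=T-\tau$ in the definition of $\Omega$ shows that $\Delta w^0=O(\|v\|_{\cH}\Omega)$. So $\Phi^T_\alpha:\cH\to\cY$ is bounded and locally Lipschitz in $\alpha$, and $\Phi^T_{sN}$ is real-analytic in $s$.

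\subsection{Constant population size}

For constant $\alpha=\sigma$, the generator of \eqref{sys} is $\cL_\sigma=-\Lambda+\sigma\Lambda\Delta$. The recurrence for modified spherical Bessel functions shows that the equilibrium $y^*(\sigma):=y^\sigma[1]$ is
\[
y^*_j(\sigma)=1-\frac{\int_{-1}^1P_j(z)e^{-\sigma z}dz}{\int_{-1}^1e^{-\sigma z}dz}\in[0,2].
\]
Multiplication of $f$ by $x$ acts on sequences as
\[
(Jv)_j=\frac{v_j}2-\frac{jv_{j+1}+(j+1)v_{j-1}}{2(2j+1)}.
\]
Put $V=J(1-J)/2$. This matrix is pentadiagonal, its absolute row sums are at most $1/4$, and $V_{jj}=1/16+O(1/j)$. The operator $J$ is bounded on $\cX_p$, on $\cY$, and on each $\cH_p:=\Lambda^{-p}\cH$, $p\in\mathbb Z$. Note that $\ell^\infty\subset\cH_{-1}$.

On test functions, $[\frac12x(1-x)\partial^2,x]=x(1-x)\partial$ and $[x(1-x)\partial,x]=x(1-x)$. Transposing gives $[\Lambda,J]=\Lambda\Delta$ and $[\Lambda\Delta,J]=-2V$. Moreover $J\Lambda\one=0$, since $\Lambda\one$ represents the functional $\varphi\mapsto\varphi'(0)$. Therefore
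\begin{equation}\label{gauge}
\cL_\sigma=-e^{\sigma J}A_\sigma e^{-\sigma J},\qquad A_\sigma:=\Lambda+\sigma^2V,\qquad e^{-\sigma J}\Lambda\one=\Lambda\one .
\end{equation}
This is Kimura's reduction to the spheroidal equation \cite{Kim}.

Through $x(1-x)f$, the space $\cH$ is identified with $L^2(dx/x(1-x))$, and $V$ is multiplication by $x(1-x)/2$. So $A_\sigma$ is self-adjoint with compact resolvent. Its eigenvalues $\mu_1(\sigma)<\mu_2(\sigma)<\cdots$ are simple, because for $\sigma\ne0$ an eigenvector of the tridiagonal matrix $\cL_\sigma$ is determined by its first entry. They are even in $\sigma$, strictly increasing in $|\sigma|$, and satisfy $\lambda_k\le\mu_k(\sigma)\le\lambda_k+\sigma^2/8$. The $\mu_k$ and the normalised eigenvectors $\psi_k$ can be taken real-analytic in $\sigma$ \cite[Chapter VII]{Kato}, and eigenfunction expansions are valid in each $\cH_p$. The coefficients
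\[
\gamma_k(\sigma)=\big\langle\psi_k(\sigma),e^{-\sigma J}\Lambda y^*(\sigma)\big\rangle_{\cH}
\]
are thus real-analytic and $O(\lambda_k^2)$, and $\gamma_k(0)\psi_k(0)=\lambda_ke_k$. In particular the set
\[
\mathcal E=\{\sigma:\ \gamma_k(\sigma)=0\text{ or }\mu_k(\sigma)=\lambda_j\text{ for some }j,k\}
\]
is countable. It contains $0$.

\section{Identifiability of the distribution of fitness effects}\label{results}

Call a history \emph{smooth} if it is $C^\infty$ on $[0,\tau_1]$ for some $\tau_1>0$. Nothing is then assumed about earlier times. Let $\cP_S$ be the set of DFEs supported in $[-S,S]$, with the weak topology. When $N$ equals a constant $N_a$ on some interval $[T_a,\infty)$, we call $G$ \emph{regular} if one of the following holds.
\begin{enumerate}
\item[(R1)] Exactly one point of $\supp G$ has maximal absolute value, and it is not isolated in $\supp G$.
\item[(R2)] $G=\delta_s$, with $sN_a$ outside the countable set $\mathcal E$.
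\end{enumerate}
For example, (R1) holds for a truncated gamma distribution of deleterious effects, mixed with any neutral and weaker beneficial effects.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] Let $N$ be smooth, with a nonzero derivative of some positive order at $0$, and let $G$ be any DFE. If $\tilde N$ is smooth and $(\tilde N,\tilde G)$ is indistinguishable from $(N,G)$, then $\tilde G=G$.
\item[(ii)] Let $N$ be constant on $[0,\tau_1]$ and on $[T_a,\infty)$, where $0<\tau_1<T_a$. Let $G\in\cP_S$ be regular and $\varepsilon>0$. Then for every $\tilde G$ in some neighbourhood of $G$ in $\cP_S$, there is $u\in C^\infty[0,\infty)$ with $\sup|u|<\varepsilon$ such that $(N+u,\tilde G)$ is indistinguishable from $(N,G)$. This conclusion also holds for every $G$ in an open dense subset of $\cP_S$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $N$ be real-analytic on some interval $[0,\tau_1]$ and constant in the remote past, and let $G$ be regular. Then the spectra of $(N,G)$ determine $G$ among all pairs with a smooth history if and only if $N$ is not constant on $[0,\tau_1]$.
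\end{cor}

The corollary covers all piecewise exponential histories with a constant ancestral size. In case (ii) no locally nonconstant feature of the DFE can be consistently estimated. This includes its mean, and whether it contains beneficial mutations when $G$ has none. The next result shows that the ambiguity is not confined to nearby distributions.

\begin{thm}\label{global}
Let $G$ and $\tilde G$ be DFEs with $\bar s(G)>\bar s(\tilde G)$ and $G\ne\delta_0$. Then there are smooth histories $N$ and $\tilde N$ such that $(N,G)$ and $(\tilde N,\tilde G)$ are indistinguishable.
\end{thm}

In particular, any two nonzero selection coefficients can be confused, whatever their signs. Taking $\tilde G=\delta_0$ shows that every DFE with positive mean has a history under which the selected spectrum is exactly the neutral one. For that history, even knowing $N$ does not reveal selection. Sampling through time changes the picture completely.

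\begin{thm}\label{series}
The expected neutral and selected spectra, for all sample sizes and at all times in a real-time interval of positive length, determine $G$ among all pairs $(N,G)$.
\end{thm}

\subsection{Populations of changing size}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We expand the spectrum for large $j$. Put $\phi_0=1$, and for $j\ge m\ge1$ put
\[
\phi_m(j)=\prod_{i=0}^{m-1}\frac1{\lambda_j-\lambda_i}=\frac{2^m(j-m)!}{(j+m)!}.
\]
For $j\ge m+2$, direct calculation gives
\[
\Delta\phi_m=-m\phi_{m+1},\qquad\lambda_j\phi_{m+1}=\phi_m+\lambda_m\phi_{m+1}.
\]
Define $c_m(\tau,s)$ and $d_m(\tau,s)$ on $[0,\tau_1]$ by $c_0=N$, $c_1=d_1=\partial_\tau N$, and for $m\ge1$
\begin{equation}\label{rec}
d_{m+1}=\partial_\tau c_m-\lambda_{m-1}d_m,\qquad c_{m+1}=d_{m+1}-msNc_m .
\end{equation}
Substitute $\sum_{m\le p}c_m\phi_m$ into \eqref{sys}, with $\alpha=sN$ and $g=N\one$. The identities above show that the residual is $O(j^{-2p-2})$. Set this sum to zero for $j\le p+1$, and multiply it by a smooth cutoff in $\tau$ that equals $1$ near $0$. Its difference from $y^s[N]$ then solves \eqref{sys} with forcing $O(j^{-2p-2}+\Omega)$. Proposition \ref{apriori} gives
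\begin{equation}\label{exp}
y_j^s[N](0)=\sum_{m=0}^pc_m(0,s)\phi_m(j)+O(j^{-2p-2}).
\end{equation}

The neutral spectrum thus determines every $c_m(0,0)$. This number is $\partial^m_\tau N(0)$ plus a fixed linear combination of lower derivatives. Hence $N$ and $\tilde N$ have the same derivatives at $0$, and the same polynomials $c_m(0,\cdot)$. Integrating \eqref{exp} gives
\begin{equation}\label{mom}
\int c_m(0,s)\,G(ds)=\int c_m(0,s)\,\tilde G(ds)\qquad(m\ge0).
\end{equation}

Let $k\ge1$ be the order of the first nonzero derivative of $N$ at $0$. We claim that $c_{k+p}(0,\cdot)$ has degree exactly $p$. By \eqref{rec}, for $m\ge1$ each term of $c_m$ or $d_m$ is $s^p$ times a product of $N$ and its derivatives, of total order $q\ge1$, with $p+q\le m$. Terms with $q<k$ vanish at $0$, so the degree of $c_{k+p}(0,\cdot)$ is at most $p$.

The terms with $p+q=m$ obey $c_{m+1}=\partial_\tau c_m-msNc_m$. They form a polynomial in $-s$, $N$ and its derivatives, with nonnegative coefficients. For $m=k+p$, the only such term containing $s^p$ that survives at $0$ is $(-sN)^p\partial^k_\tau N$. Its coefficient is positive, as one sees by differentiating $k-1$ times and then multiplying $p$ times. This proves the claim.

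By \eqref{mom}, the compactly supported measures $G$ and $\tilde G$ have the same moments, so they are equal.
\end{proof}

The proof is constructive. Let $\hat y_j$ and $\hat Y_j$ be $\lambda_j/L$ times the sum of $q_j(\text{sample frequency})$ over neutral and over selected sites respectively.

\begin{cor}\label{est}
Let $N$ be smooth with $\partial_\tau N(0)\ne0$, and take $j\asymp\min(L^{1/16},n^{1/10})$. As $L,n\to\infty$,
\[
-\lambda_j\Big(1-\frac{\lambda_j}{\lambda_{2j}}\Big)\frac{\hat Y_j-\hat y_j}{\hat y_j(\hat y_j-\hat y_{2j})}=\bar s(G)+O_P\big(L^{-1/8}+n^{-1/5}\big).
\]
\end{cor}

\begin{proof}
We have $c_2=\partial_\tau^2N-sN\partial_\tau N$. By \eqref{exp}, the left side evaluated at the true sequences is $\bar s(G)+O(j^{-2})$. Since $|q_j''|\le2\lambda_j$ and $q_j^2\le x(1-x)$, each estimated coordinate has bias $O(j^4/n)$ and variance $O(j^4/L)$. The total error is therefore $O_P(j^{-2}+j^6L^{-1/2}+j^8/n)$.
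\end{proof}

This estimator fits no demographic model. We make no claim that its rate is optimal.

\subsection{Perturbations of the history}

The next two propositions are used for both negative results. For a function $u$ write $|u|_a=\sup_\tau e^{a/\tau}|u(\tau)|$. The linear response of the present spectrum to $u$ is
\[
\cT^su=R_{sN}\big(u\,(\one+s\Delta y^s[N])\big)(0).
\]

\begin{prop}\label{nonlin}
Define $\rho^s[u]$ by $y^s[N+u](0)=y^s[N](0)+\cT^su+\rho^s[u]$. For sufficiently small $|u|_a$ and $|\tilde u|_a$,
\[
\|\rho^s[u]-\rho^s[\tilde u]\|_{\cY}\le C|s|\,(|u|_a+|\tilde u|_a)\,|u-\tilde u|_a .
\]
\end{prop}

\begin{proof}
Let $v[u]=y^s[N+u]-y^s[N]$. Subtracting the equations gives
\begin{align*}
v[u]-v[\tilde u]&=R_{s(N+u)}\big((u-\tilde u)(\one+s\Delta y^s[N+\tilde u])\big),\\
\rho^s[u]&=R_{sN}\big(su\,\Delta v[u]\big)(0).
\end{align*}
By Proposition \ref{apriori} and \eqref{wts}, the first line is $O(|u-\tilde u|_a\omega)$. Since $e^{-a/\tau}\omega\le\Omega$,
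\[
u\Delta v[u]-\tilde u\Delta v[\tilde u]=O\big((|u|_a+|\tilde u|_a)|u-\tilde u|_a\Omega\big).
\]
Apply Proposition \ref{apriori} with the weight $\Omega$, and use $\Omega_j(0)\le e^{-bj}$.
\end{proof}

Put $\zeta(\lambda)=\sqrt{2\lambda+1/4}$, so that $\zeta_j:=\zeta(\lambda_j)=j+\frac12$. For $\operatorname{Re}\beta>|\operatorname{Im}\beta|$, the function
\[
p_\beta(\tau)=\frac{\beta}{\sqrt{2\pi\tau^3}}\exp\Big(-\frac{\beta^2}{2\tau}-\frac\tau8\Big)
\]
has Laplace transform $e^{-\beta\zeta(\lambda)}$. For $h\in L^2(-2\pi,2\pi)$ with $h(-t)=\overline{h(t)}$, set
\[
u_h=\int h(t)\,p_{b-it}\,dt .
\]
This function is real and $C^\infty$ on $[0,\infty)$. Since $(b^2-4\pi^2)/2>a$, it satisfies $|u_h|_a\le C\|h\|_{L^2}$. Its Laplace transform is
\begin{equation}\label{Fh}
F_h(\lambda)=e^{-b\zeta}H(\zeta),\qquad H(\zeta)=\int h(t)e^{it\zeta}\,dt .
\end{equation}

\begin{prop}\label{dyson}
Let $\chi:[0,\infty)\to[0,1]$ be measurable, compactly supported and equal to $1$ on $[0,1]$. Let $F$ be the Laplace transform of $\chi u_h$. For $\sigma$ in a bounded set,
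\[
R_\sigma(\chi u_h\one)(0)=e^{\sigma J}\big(w^0+\sigma^2w^1+\sigma^4w^2\big),
\]
where
\[
w^0_j=\lambda_jF(\lambda_j),\qquad w^1_j=\sum_iV_{ji}\lambda_iF[\lambda_j,\lambda_i],
\]
and $F[\cdot,\cdot]$ is the divided difference. Moreover $|w^1_j|\le C\|h\|_{L^2}\,je^{-bj}$ and $\|w^2\|_{\cY}\le C\|h\|_{L^2}$.
\end{prop}

The proof is in Appendix \ref{appB}.

\subsection{Populations of recently constant size}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $N_0=N(0)$ and $\cT^G=\int\cT^s\,G(ds)$. The entire function
\[
\Gamma(x)=\frac1{16}\int(sN_0)^2e^{sN_0x}\,G(ds)
\]
has $\Gamma(0)>0$. The ellipses $\{\frac12(1-\cosh(b+it)):t\in\mathbb R\}$ are disjoint for different $b$. We may therefore choose $b\in[12,13]$ so that $\Gamma$ has no zero on the corresponding ellipse.

\medskip\noindent\emph{Step 1: perturbations that are invisible at neutral sites.} For real $c\in\ell^2$ let
\[
h_c(t)=\frac{\operatorname{sgn}t}{4\pi^2i}\sum_kc_ke^{-it\zeta_k},\qquad\text{so that}\qquad H(\zeta)=\sum_kc_k\frac{\sin^2\pi(\zeta-\zeta_k)}{\pi^2(\zeta-\zeta_k)}.
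\]
Then $\|h_c\|_{L^2}\le C\|c\|$, $H(\zeta_j)=0$ and $H'(\zeta_j)=c_j$. Write $u_c=u_{h_c}$.

For $\beta\ge4$ define also the ancestral perturbation
\[
u^\beta(\tau)=\operatorname{Re}p_{\beta-i\pi}(\tau-T_a)\,1_{\{\tau>T_a\}}.
\]
It is $C^\infty$, has $|u^\beta|_a<\infty$, and has Laplace transform $e^{-\lambda T_a}e^{-\beta\zeta}\cos\pi\zeta$.

The transforms of $u_c$ and $u^\beta$ vanish at every $\lambda_j$. By \eqref{neutral}, adding any linear combination of them to $N$ leaves $y^0[N](0)$ unchanged.

\medskip\noindent\emph{Step 2: the map $c\mapsto\cT^Gu_c$ is Fredholm from $\ell^2$ to $\cX_1$.} First,
\begin{equation}\label{flat}
y^s[N]-N_0\one=R_{sN}\big((N-N_0)\one+sNN_0e_1/3\big)=O(\Omega),
\end{equation}
so $\Delta y^s[N]=O(\Omega)$. Put $\sigma=sN_0$, $\chi=1_{[0,1]}$ and $z=R_\sigma(\chi u_c\one)$. Then
\[
\cT^su_c-z(0)=R_{sN}\big((1-\chi)u_c\one+su_c\Delta y^s[N]+s(N-N_0)\Delta z\big)(0).
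\]
The forcing is $O(\|c\|\Omega)$, so this difference has $\cY$-norm at most $C\|c\|$.

We apply Proposition \ref{dyson} to $z(0)$. For $\lambda\ge1$, the functions $F$ and $F'$ differ from $F_{h_c}$ and $F_{h_c}'$ by $O(\|c\|e^{-\lambda})$. Also
\[
F_{h_c}(\lambda_j)=0,\qquad F_{h_c}'(\lambda_j)=\zeta_j^{-1}e^{-b\zeta_j}c_j .
\]
Hence $w^0$ and the off-diagonal terms of $w^1$ are bounded by $C\|c\|$ in $\cY$. Since $V_{jj}=1/16+O(1/j)$, we obtain
\begin{equation}\label{dec}
\cT^su_c=\frac{\sigma^2}{16}e^{\sigma J}Dc+K^sc,\qquad\|K^sc\|_{\cY}\le C\|c\|,
\end{equation}
where $(Dc)_j=\lambda_j\zeta_j^{-1}e^{-b\zeta_j}c_j$ defines an isomorphism $D:\ell^2\to\cX_1$. Integrating against $G$ shows that $c\mapsto\cT^Gu_c$ is $\Gamma(J)D$ plus a compact operator.

Now $D^{-1}JD$ is a compact perturbation of the Toeplitz operator on $\ell^2$ with symbol $\frac12(1-\cosh(b+it))$. Its essential spectrum is the chosen ellipse. By the spectral mapping theorem in the Calkin algebra, $\Gamma(J)$ is Fredholm on $\cX_1$.

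\medskip\noindent\emph{Step 3: the vectors $\cT^Gu^\beta$ span a dense subspace of $\cX_1$.} They lie in $\cY$, because $u^\beta=O(\Omega)$. Let $\ell\in\cX_1^*$ annihilate all of them. We must show that $\ell=0$.

Put $\sigma=sN_a$ and $\Phi^s=\Phi^{T_a}_{sN}$. On $[T_a,\infty)$ we have $y^s[N]=N_ay^*(\sigma)$, and hence $\one+s\Delta y^s[N]=y^*(\sigma)$. Duhamel's formula and \eqref{gauge} give
\begin{align*}
\cT^su^\beta&=\Phi^s\int_0^\infty\operatorname{Re}p_{\beta-i\pi}(t)\,e^{t\cL_\sigma}\Lambda y^*(\sigma)\,dt\\
&=\sum_ke^{-\beta\zeta(\mu_k(\sigma))}\cos\big(\pi\zeta(\mu_k(\sigma))\big)\,\gamma_k(\sigma)\,\Phi^se^{\sigma J}\psi_k(\sigma).
\end{align*}
Define
\[
g_k(s)=\gamma_k(\sigma)\,\ell\big(\Phi^se^{\sigma J}\psi_k(\sigma)\big),\qquad\nu=\sum_k\int g_k(s)\,\delta_{\mu_k(sN_a)}\,G(ds).
\]
Each $g_k$ is real-analytic on $\mathbb R$, and $g_k=O(\lambda_k^2)$ on bounded sets. Our assumption says that $\int e^{-\beta\zeta}\cos(\pi\zeta)\,d\nu=0$ for all $\beta\ge4$. By uniqueness of Laplace transforms, $\nu$ is concentrated on $\{\lambda_j:j\ge1\}$.

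Suppose (R1) holds, with extreme point $s_0$. Call $[\lambda_k,\mu_k(s_0N_a)]$ the $k$th band; it carries the $k$th term of $\nu$. The bands are disjoint for large $k$. We show that $g_k\equiv0$ for all large $k$, and then for all $k$ by downward induction. In either case, no band of higher index contributes to $\nu$ near $\mu_k(s_0N_a)$. All bands of lower index end strictly below this point.

Take a short open interval $I$ lying between $s_0$ and $0$, with $s_0$ as an endpoint. Then $G(-I)=0$, and $\mu_k(N_aI)$ contains no $\lambda_j$ and meets no lower band. On $\mu_k(N_aI)$, the measure $\nu$ is the image of $g_kG|_I$ under an injective map, and it is zero. Thus $g_k$ vanishes on $I\cap\supp G$. This set accumulates at $s_0$, so $g_k\equiv0$. Finally $g_k(0)=\lambda_ke^{-\lambda_kT_a}\ell(e_k)$, whence $\ell=0$.

Suppose instead that (R2) holds. No $\mu_k(sN_a)$ belongs to $\{\lambda_j\}$, so $g_k(s)=0$ for every $k$. No $\gamma_k(sN_a)$ vanishes, so $\ell\Phi^s=0$ on $\cH$. Write $\Phi^s=e^{\tau_1\cL_{\sigma_0}}\Phi'$, where $\sigma_0=sN_0$ and $\Phi'$ is the propagator on $\cH$ from $T_a$ to $\tau_1$.

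The operator $\Lambda\Delta$ is skew-symmetric on $\cH$, with entries $O(j)$. Solutions of the equation adjoint to $\Phi'$ therefore satisfy $\|w'+\Lambda w\|_{\cH}\le C\|\Lambda^{1/2}w\|_{\cH}$. By the backward uniqueness theorem \cite{BT}, such a solution vanishes identically if it vanishes at the final time. So $\Phi'$ has dense range, and $\ell e^{\tau_1\cL_{\sigma_0}}=0$ on $\cH$. It follows that $\ell$ annihilates all eigenvectors of $\cL_{\sigma_0}$, and then that $\ell e^{\tau\cL_{\sigma_0}}=0$ for every $\tau>0$. By \eqref{gauge} this semigroup is strongly continuous on $\cX_1$. Letting $\tau\downarrow0$ gives $\ell=0$.

\medskip\noindent\emph{Step 4: the nonlinear problem.} By Steps 2 and 3, there are $\beta_1,\dots,\beta_d$ such that $\cT^G$ maps the space
\[
\mathcal U=\Big\{u_c+\sum_it_iu^{\beta_i}\Big\},\qquad\text{parametrised and normed by }(c,t)\in\ell^2\times\mathbb R^d,
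\]
onto $\cX_1$. Let $Q$ be a bounded right inverse.

By \eqref{res}, each coordinate of $\cT^su$ is continuous in $s$, uniformly on the unit ball of $\mathcal U$. The terms $K^sc$ and $\cT^su^{\beta_i}$ are bounded in $\cY$, which embeds compactly in $\cX_1$. So \eqref{dec} shows that $s\mapsto\cT^s$ is continuous in operator norm. Likewise, by \eqref{flat}, $s\mapsto y^s[N](0)-N_0\one$ is continuous into $\cX_1$. Consequently, as $\tilde G\to G$ in $\cP_S$,
\[
\|\cT^{\tilde G}-\cT^G\|\to0,\qquad\|Y^{\tilde G}[N]-Y^G[N]\|_{\cX_1}\to0 .
\]
Together with Proposition \ref{nonlin}, this shows that
\[
u\mapsto-Q\Big(Y^{\tilde G}[N]-Y^G[N]+(\cT^{\tilde G}-\cT^G)u+\int\rho^s[u]\,\tilde G(ds)\Big)
\]
is a contraction of any given small ball of $\mathcal U$ into itself, once $\tilde G$ is close enough to $G$. Its fixed point satisfies $Y^{\tilde G}[N+u]=Y^G[N]$. By Step 1 the neutral spectra agree as well.

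This step used only that $\cT^G$ is onto, which is an open condition on $G$. Since (R1) holds on a dense subset of $\cP_S$, the last assertion of the theorem follows.
\end{proof}

\subsection{Distant distributions of fitness effects}

The idea is that selection of either sign speeds up the loss of old variation, since $\mu_1(\sigma)>\lambda_1=1$ for $\sigma\ne0$. A large ancestral population can therefore supply heterozygosity to the neutral sites alone. The remaining coordinates are matched by a recent perturbation.

\begin{proof}[Proof of Theorem \ref{global}]
Norms and error terms in this proof refer to $\cX_2$.

\medskip\noindent\emph{Step 1: prescribing the neutral spectrum.} For real $c\in\ell^2$, take $h(t)=\frac1{2\pi}\sum_kc_ke^{-it\zeta_k}$ on $(-\pi,\pi)$ and zero elsewhere. Then $H(\zeta_j)=c_j$, so $c\mapsto(\lambda_jF_h(\lambda_j))_j$ is an isomorphism from $\ell^2$ to $\cX_2$.

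Let $\chi$ be a smooth cutoff equal to $1$ on $[0,T_0-1]$ and to $0$ beyond $T_0$. Replacing $u_h$ by $\chi u_h$ changes the $j$th coordinate by $O(\|c\|e^{-\lambda_j(T_0-1)})$. Fix $T_0\ge2$ so large that the map is still an isomorphism. Inverting it gives a bounded linear family $v\mapsto u_v=\chi u_{h(v)}$, supported in $[0,T_0]$, such that
\[
y^0[1+u_v](0)=\one+v .
\]

\medskip\noindent\emph{Step 2: weak selection.} Take the background history $N\equiv1$, and $|\sigma|\le1$. We have $y^*(\sigma)-\one=\sigma R_\sigma(e_1/3)$. By \eqref{res},
\[
y^*(\sigma)=\one+\sigma e_1/3+O(\sigma^2),\qquad R_\sigma\big(u_v\Delta y^*(\sigma)\big)(0)=v_1e_1/3+O(|\sigma|\|v\|).
\]
By Proposition \ref{dyson},
\[
R_\sigma(u_v\one)(0)=v+\sigma Jv+O(\sigma^2\|v\|).
\]
The last two error terms are linear in $v$. Adding the remainder from Proposition \ref{nonlin}, we get
\begin{equation}\label{weaksel}
y^\sigma[1+u_v](0)=\one+v+\sigma W(v)+E_\sigma(v),\qquad W(v)=Jv+\frac{1+v_1}3e_1 .
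\end{equation}
Here $\|E_\sigma(0)\|\le C\sigma^2$, and $E_\sigma$ has Lipschitz constant at most $C(\sigma^2+|\sigma|\eta)$ on $\{\|v\|\le\eta\}$, for small $\eta$.

\medskip\noindent\emph{Step 3: the two histories.} Let $\kappa=\bar s(G)-\bar s(\tilde G)>0$ and $\theta=G(\mathbb R\setminus\{0\})>0$. For small $\varepsilon>0$, for $r\in[0,\kappa/\theta]$ and for $T>T_0+1$, put $\pi_T=(e^{(1-\lambda_j)T})_j$ and
\[
M=1+u_v+\varepsilon re^T1_{\{\tau>T\}},\qquad\tilde M=1+u_{v+\varepsilon r\pi_T}.
\]
We take $N=\varepsilon M$ and $\tilde N=\varepsilon\tilde M$. Both $M$ and $\tilde M$ have neutral spectrum $\one+v+\varepsilon r\pi_T$. By the scaling in \eqref{neutral}, it remains to choose $v$ and $r$ so that
\[
\Theta(v,r):=\frac1\varepsilon\Big(\int y^{\varepsilon s}[M](0)\,G(ds)-\int y^{\varepsilon s}[\tilde M](0)\,\tilde G(ds)\Big)=0 .
\]

The difference $y^\sigma[M]-y^\sigma[1+u_v]$ solves the homogeneous equation on $[0,T]$. At time $T$ it equals $M_ay^*(\sigma M_a)-y^*(\sigma)$, where $M_a=1+\varepsilon re^T$. This has $\ell^\infty$-norm at most $Ce^T$, and is continuous in $r$.

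On $[T_0,T]$ the coefficient is the constant $\sigma$. By \eqref{gauge} and the spectral theorem, the value at $T_0$ has $\cH$-norm at most $Ce^{-(\mu_1(\sigma)-1)T}$. Applying $\Phi^{T_0}_{\sigma(1+u_v)}$, the same bound holds for the value at time $0$ in $\cX_2$, and for its Lipschitz constant in $v$. For $\sigma=0$ the value at time $0$ is exactly $\varepsilon r\pi_T$.

By dominated convergence we can choose $T=T(\varepsilon)$ so that
\[
\int_{s\ne0}e^{-(\mu_1(\varepsilon s)-1)T}\,G(ds)\le\varepsilon^2,\qquad\|\pi_T-e_1\|\le\varepsilon .
\]
Then \eqref{weaksel} yields
\[
\Theta(v,r)=\kappa W(v)-\theta re_1+E(v,r).
\]
The error $E$ is continuous, satisfies $\|E(0,r)\|\le C\varepsilon$, and has Lipschitz constant at most $C(\varepsilon+\eta)$ in $v$ on $\{\|v\|\le\eta\}$.

\medskip\noindent\emph{Step 4: solving $\Theta=0$.} Let $\Pi$ delete the first coordinate. The operator $\Pi J:\cX_2\to\Pi\cX_2$ is invertible. Indeed, its part involving $v_{j-1}$ is an isomorphism with inverse of norm at most $16e^{-b}$, while the rest has norm at most $1$. The equation $\Pi\Theta=0$ therefore reads
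\[
v=-(\kappa\Pi J)^{-1}\Pi E(v,r).
\]
Fix $\eta$ small and then take $\varepsilon$ small. The contraction principle gives a solution $v(r)=O(\varepsilon)$, continuous in $r$. The remaining coordinate is
\[
\Theta_1(v(r),r)=\frac\kappa3-\theta r+O(\varepsilon).
\]
It is positive at $r=0$ and negative at $r=\kappa/\theta$, so it vanishes in between. For small $\varepsilon$, both $N$ and $\tilde N$ are smooth histories.
\end{proof}

\subsection{Time series}

\begin{proof}[Proof of Theorem \ref{series}]
By \eqref{neutral}, $y^0_j[N](\tau)\to N(\tau)$ as $j\to\infty$, at every Lebesgue point of $N$. So the neutral data determine the population size almost everywhere on the window. They therefore determine the coalescent clock there, up to a shift.

Put $Y^{(m)}(\tau)=\int s^my^s[N](\tau)\,G(ds)$ and $\bar s_m=\int s^m\,G(ds)$. Proposition \ref{apriori} gives $y^s[N]-y^0[N]=R_{sN}(sN\Delta y^0[N])=O(1/j)$. Hence, for almost every $\tau$,
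\begin{equation}\label{lim}
\lim_{j\to\infty}Y_j^{(m)}(\tau)=\bar s_mN(\tau).
\end{equation}
Integrating \eqref{sys} against $s^mG(ds)$ gives
\[
N\Delta Y^{(m+1)}=Y^{(m)}-\Lambda^{-1}\partial_\tau Y^{(m)}-\bar s_mN\one .
\]
Suppose $Y^{(m)}$ is known on the window, as it is for $m=0$. Then $\bar s_m$ is known by \eqref{lim}, and so is $\Delta Y^{(m+1)}$ almost everywhere. Since $Y_0^{(m+1)}=0$, this determines the even coordinates of $Y^{(m+1)}$. It determines the odd coordinates up to a common additive constant, which is fixed because both subsequences have the same limit \eqref{lim}. By continuity, $Y^{(m+1)}$ is known on the whole window. By induction all moments of $G$ are determined, and hence so is $G$.
\end{proof}

\section{Discussion}\label{disc}

We have shown that neutral sites do not always correct for demography, and that whether they do depends on the most recent past. An ongoing change in size writes the moments of the DFE into the rare variants, through \eqref{exp}. They can be read there without modelling the earlier history. When the recent size is constant, this expansion contains no information on selection, and a perturbation invisible at neutral sites can absorb any small change in the DFE. Time series of the kind that motivated \cite{SJKS} thus offer more than a gain in precision, since they identify selection in cases where no sample from one time can.

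The negative results allow arbitrary smooth histories. As in \cite{MFP}, the perturbations in Theorem \ref{main}(ii) oscillate, so they are excluded by the piecewise-defined families of \cite{BS}. In the constant case, then, any identification obtained from such a family rests on the restriction of the history and not on the spectra alone. We have not quantified the neighbourhood in Theorem \ref{main}(ii), and the histories in Theorem \ref{global} involve an extreme contraction of the population. The positive results need arbitrarily large samples. All results assume unlinked sites, additive selection and bounded fitness effects.

Several questions remain. Among pairs of DFEs with different means, Theorem \ref{global} omits only $\delta_0$ against a distribution with negative mean. We have not determined whether Theorem \ref{main}(ii) holds for every $G\ne\delta_0$. Finally, Corollary \ref{est} shows that the mean fitness effect in a growing population can be learned at a polynomial rate, in contrast with the logarithmic bound for the history in \cite{TS}. The optimal rate is open.

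\appendix

\section{Proof of Proposition \ref{apriori}}\label{appA}

A tempered solution satisfies
\[
w=R_0(\alpha\Delta w+g),\qquad(R_0g)_j(\tau)=\int_0^\infty\lambda_je^{-\lambda_jt}g_j(\tau+t)\,dt .
\]
The operator $K=R_0\alpha\Delta$ turns a bound $O(j^p)$, uniform in $\tau$, into $O(j^{p-1})$. A tempered solution with $g=0$ therefore decays faster than every power of $j$.

For rapidly decaying solutions, and for solutions of the system truncated at any index, we have $\sum_jw_j(w_{j+1}-w_{j-1})=0$. Since $\lambda_j\ge1$, this gives
\[
-\partial_\tau\|w\|_{\cH}^2=2\sum_j(2j+1)(w_jg_j-w_j^2)\le-\|w\|_{\cH}^2+\sum_j(2j+1)g_j^2 .
\]
If $\|w\|_{\cH}$ is bounded in $\tau$, it follows that
\[
\sup_\tau\|w\|_{\cH}^2\le\sup_\tau\sum_j(2j+1)g_j^2 .
\]
Taking $g=0$ proves uniqueness.

If $g=O(j^{-2})$, solve the truncated systems from zero at remote times, and pass to a subsequential limit using the last bound. The limit is a solution that is $O(j^{1/2})$, and hence bounded by the integral equation. For general bounded $g$, take $w=R_0g+KR_0g+\tilde w$, where $\tilde w$ is the solution with forcing $\alpha\Delta KR_0g=O(j^{-2})$. This proves existence, together with the bound $\sup|w|\le C\sup|g|$.

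Now let $|g|\le\varpi$. For small $\epsilon>0$, the function $\varpi^\epsilon=\max(\varpi,\epsilon)$ is a weight with the same bound on neighbouring ratios. The number $m=\sup|w|/\varpi^\epsilon$ is finite. The growth condition on weights gives $R_0\varpi^\epsilon\le4\varpi^\epsilon$, so
\[
|w_j|\le4\big(1+Cm/j\big)\varpi_j^\epsilon .
\]
For $j\ge j_0:=8C$ this is at most $(4+m/2)\varpi_j^\epsilon$. For $j<j_0$, the unweighted bound and $\inf_\tau\varpi_j>0$ give $|w_j|\le C'\varpi_j$. Thus $m\le\max(8,C')$. Letting $\epsilon\downarrow0$ completes the proof. \qed

\section{Proof of Proposition \ref{dyson}}\label{appB}

We may assume that $\|h\|_{L^2}=1$, and that $\chi$ is supported in $[0,T_0]$ with $T_0\ge1$. By Duhamel's formula in $\cH_{-2}$ and \eqref{gauge}, the left side of the asserted identity is $e^{\sigma J}w$, where
\[
w=\int_0^{T_0}\chi(\tau)u_h(\tau)\,e^{-\tau(\Lambda+\sigma^2V)}\Lambda\one\,d\tau .
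\]
Expand the semigroup in its Dyson series. The iterated time integrals are divided differences of $\lambda\mapsto e^{-\lambda\tau}$. Hence $w_j=\sum_{m\ge0}\sigma^{2m}w_j^{(m)}$, with
\[
w_j^{(m)}=\sum_{j_1,\dots,j_m}V_{jj_1}V_{j_1j_2}\cdots V_{j_{m-1}j_m}\,\lambda_{j_m}F[\lambda_j,\lambda_{j_1},\dots,\lambda_{j_m}].
\]
The terms $m=0$ and $m=1$ are $w^0$ and $w^1$. Each step changes the index by at most $2$, and the absolute row sums of $V$ are less than $1$. The mean value theorem for divided differences gives
\begin{equation}\label{B1}
|w_j^{(m)}|\le\lambda_{j+2m}\sup\Big\{\frac{|F^{(m)}(\lambda)|}{m!}:\ \lambda\ge\lambda_{\max(j-2m,1)}\Big\}.
\end{equation}

We bound the derivatives in two ways. Compact support gives $|F^{(m)}(\lambda)|\le CT_0^{m+1}$, so
\begin{equation}\label{B2}
|w_j^{(m)}|\le C(j+2m)^2\,T_0^m/m! .
\end{equation}
For the second bound, let $\lambda\ge1$ and $\zeta=\zeta(\lambda)\ge3/2$. On the complex disc $|\lambda'-\lambda|\le\zeta/2$ we have
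\[
|\zeta(\lambda')-\zeta|\le1,\qquad\operatorname{Re}\lambda'\ge\tfrac12\big(\zeta^2-\zeta-\tfrac14\big)\ge\tfrac14 .
\]
On this disc, \eqref{Fh} gives $|F_h(\lambda')|\le Ce^{-b\zeta}$. Since $\chi=1$ on $[0,1]$, also $|F(\lambda')-F_h(\lambda')|\le Ce^{-\operatorname{Re}\lambda'}\le Ce^{-b\zeta}$. Cauchy's estimate yields
\[
|F^{(m)}(\lambda)|/m!\le C(2/\zeta)^me^{-b\zeta}.
\]
If $m\le j/4$, then $\zeta\ge j-2m\ge j/2$ throughout the range in \eqref{B1}. Therefore
\begin{equation}\label{B3}
|w_j^{(m)}|\le Cj^2e^{-bj}\big(4e^{2b}/j\big)^m\qquad(m\le j/4).
\end{equation}

For large $j$, \eqref{B3} gives $|w^1_j|\le Cje^{-bj}$, and
\[
\sum_{2\le m\le j/4}|\sigma|^{2m-4}|w_j^{(m)}|\le Ce^{-bj}.
\]
By \eqref{B2}, the corresponding sum over $m>j/4$ decays faster than any exponential in $j$. For the finitely many remaining $j$, \eqref{B2} alone bounds $w^1_j$ and the sum over $m\ge2$. This proves both estimates. \qed

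\end{document}
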